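\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{N\'eel Temperature of Quasi 1-D Spin $S=1$ Antiferromagnets in High Magnetic Fields, with Application to LiVGe$_2$O$_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive, without a mean-field approximation, the field dependence of the N\'eel temperature of weakly coupled $S=1$ chains with an easy axis, the model used for LiVGe$_2$O$_6$. Suppose that a single chain is in its gapped N\'eel phase and that the longitudinal field $h$ is below its critical field. We prove that, as the interchain exchange $J_\perp$ tends to zero, $T_{\text N}\ln(J/|J_\perp|)$ tends to $\min_Q(\Delta_Q-hQ)$. Here $J$ is the intrachain exchange and $\Delta_Q$ is the energy of a kink with magnetization $Q$. We also prove the hypothesis on the single chain when the anisotropy is strong. A large single-ion anisotropy then excludes a spin flop up to $h\simeq2J$, but it makes $T_{\text N}$ fall linearly with $h$. A field-independent $T_{\text N}$ requires instead that the lightest kink be nonmagnetic. This changes the interpretation of the high-field NMR data on LiVGe$_2$O$_6$, although the crystal is not quantitatively in the limit treated.
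\end{abstract}

\maketitle

\section{Introduction}

The pyroxene LiVGe$_2$O$_6$ contains chains of $S=1$ ions which, instead of forming a Haldane state, order antiferromagnetically (AF) near 25~K.\cite{millet,gavilano,lumsden} Vonlanthen \textit{et al.}\cite{vonlanthen} followed this order by $^7$Li NMR up to 44.5~T. They found moments along the chains, no spin flop, and no reduction of $T_{\text N}$, although the Zeeman energy reached about $2T_{\text N}$. A mean-field estimate led them to a single-ion anisotropy above 50~K, and they counted the constancy of $T_{\text N}$ as further evidence of a large anisotropy. A later analysis of the susceptibilities of this family also favors an easy axis.\cite{pedrini}

The usual theory of $T_{\text N}$ treats the interchain coupling in mean field,\cite{sip} with solitons supplying the field dependence.\cite{dejongh} For classical Ising chains, the logarithmic dependence of $T_{\text N}$ on this coupling is established,\cite{fisher} and the error of the mean-field treatment is understood.\cite{todo} For quantum spins, convergent expansions give N\'eel order when the quantum terms are small compared with the classical couplings,\cite{kt,dff,bku} including the weak one between the chains. To our knowledge, no proof has located $T_{\text N}$ for weakly coupled quantum chains in a field.

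In this paper we obtain the exact weak-coupling form of $T_{\text N}(h)$ throughout the gapped N\'eel phase of the chain. It is set by kinks of quantized magnetization, which were introduced by Haldane\cite{haldane} and are familiar for $S=1$ as holons and spinons.\cite{albuquerque} We use the self-adjoint spatial transfer operator from the recent proof of the Haldane gap, and the idea of locating its spectrum from power sums.\cite{openai,lu,grover} A real uniform field destroys its self-adjointness. The main new step is to recover the spectral information by interpolation from imaginary fields.

Section~\ref{model} defines the model and the tools. Section~\ref{results} states and proves the results, and Sec.~\ref{discussion} compares them with the NMR data. No measurements or numerical calculations are reported.

\section{Model and theoretical methods}\label{model}

A ring of $L$ spins $S=1$ has the Hamiltonian
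\begin{align}\label{ham}
H_L(h)=\sum_j\big[&JS^z_jS^z_{j+1}+J_{xy}(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})\nonumber\\
&-D(S^z_j)^2\big]-hM,
\end{align}
with $M=\sum_jS^z_j$, $0<J_{xy}\le J$, $D\ge0$ and $h=g\mu_{\text B}B$. The chains occupy the sites $\mathbf r$ of a square lattice. Neighboring chains are coupled by $J_\perp\sum_j\mathbf S_{j\mathbf r}\cdot\mathbf S_{j\mathbf r'}$, with either sign of $J_\perp$. The model of Ref.~\onlinecite{vonlanthen} is the case $J_{xy}=J$.

The staggered spin is $(-1)^j\chi_{\mathbf r}S^z_{j\mathbf r}$, where $\chi_{\mathbf r}=1$ for $J_\perp<0$ and $\chi_{\mathbf r}$ is the sublattice sign for $J_\perp>0$. We call the system ordered if the correlation of staggered spins stays above a positive constant at large distances, in some infinite-volume limit of the periodic Gibbs state. $T_{\text N}$ is the supremum of the temperatures at which this happens.

We set $k_{\text B}=1$ and $\beta=1/T$, and $J=1$ where it is not displayed. The positive constants $C$ and $c$ may change from line to line. They do not depend on $\beta$, $L$ or $J_\perp$, and $o(1)$ refers to $\beta\to\infty$.

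Let $Z_L$ and $E_L(h)$ be the partition function and ground-state energy of one ring. Let $Z_{L,Q}$ and $E_{L,Q}$ be the same quantities at $h=0$ in the sector $M=Q$. The energy per site $e(h)=\lim E_L(h)/L$ is even and concave. We write $e=e(0)$, and define the critical field $h_c$ as the largest $h$ with $e(h)=e$.

We say that the chain is in its \textit{gapped N\'eel phase} if there are $b,m_0>0$ such that the following hold at $h=0$, for all large $\beta$ and $b\beta\le L\le4b\beta$.

(N1) $e^{\beta eL}Z_L=1+(-1)^L+O(e^{-c\beta})$, and the states with $M\ne0$ contribute $O(e^{-c\beta})$ to this quantity.

(N2) $(-1)^{L/2}\langle S^z_0S^z_{L/2}\rangle\ge m_0^2$ for even $L$.

These conditions follow from the usual spectral description of the phase. In that description, even rings have two N\'eel-correlated states with $M=0$ and energies exponentially close to $eL$, while all other levels of even and odd rings lie above $eL+\Gamma$. It suffices to take $4b\ln3<\Gamma$, since there are only $3^L$ states.

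The transfer operator\cite{openai} comes from expanding $e^{-\beta H}$ in the exchange. Minus the exchange on a bond is $\sum_\alpha J_\alpha(iS^\alpha)\otimes(iS^\alpha)$, with $J_x=J_y=J_{xy}$ and $J_z=J$. A bond thus carries a finite set $\omega$ of events $(t,\alpha)$, each with measure $J_\alpha dt$. The space of these sets has total mass $e^{\beta(J+2J_{xy})}$, and the empty set has mass 1. For a complex field $z$, define the kernel
\begin{equation}\label{kernel}
K_z(\omega,\omega')=e^{\beta e}\operatorname{tr}\mathcal T\Big[e^{-\beta u_z}\!\!\prod_{(t,\alpha)\in\omega\cup\omega'}\!\!iS^\alpha(t)\Big].
\end{equation}
Here $u_z=-D(S^z)^2-zS^z$, the trace is over one spin, and $\mathcal T$ orders imaginary time. Then $\Tr K_z^L=e^{\beta eL}Z_L$. In the Cartesian basis the matrices $iS^\alpha$ are real, so $K_z$ is real and symmetric for imaginary $z$.

A \textit{stretch} is the transfer operator of $n$ consecutive sites into which any number of operators $S^\alpha_j(t)$ have been inserted. H\"older's inequality for traces gives
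\begin{equation}\label{holder}
\Big|\Tr\mathcal T\Big[e^{-\beta H}\prod_iA_i(t_i)\Big]\Big|\le\Tr e^{-\beta H}\prod_i\|A_i\|_{\text{op}}.
\end{equation}
The kernel of a stretch $O$ is such a trace for an open chain, whose partition function we call $Z^{\text o}_n$. The imaginary part of $z$ contributes only unitary factors. Hence, in the Hilbert--Schmidt norm,
\begin{equation}\label{stretch}
\|O\|\le e^{C\beta}e^{\beta en}Z^{\text o}_n(\beta,\operatorname{Re}z).
\end{equation}

We use three published results.

(i) A hard-core polymer gas has a convergent cluster expansion, with exponentially decaying correlations, if the absolute weights of the polymers of size $k$ through any point sum to at most $e^{-Ak}$, with $A$ large enough.\cite{kp}

(ii) Consider a periodic contour model on $\mathbb Z^3$ with two vacua that are exchanged by a symmetry, and weights of either sign with $|\rho(Y)|\le e^{-A|Y|}$. For large $A$ both phases are stable. Each has a convergent expansion about its vacuum and clusters exponentially, and the periodic state tends to their equal mixture.\cite{ps,bku}

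(iii) For a finite-range chain at fixed $\beta$, the operator $e^{\beta H}e^{-\beta(H+v)}$ for a local term $v$ is quasilocal, uniformly in the length. The Gibbs states of open chains cluster exponentially and converge locally.\cite{araki,bcp}

\section{Theoretical results}\label{results}

\subsection{$T_{\text N}(h)$ of weakly coupled chains}

An odd ring must contain a kink. We therefore define the kink energies by $\Delta_Q=\liminf(E_{L,Q}-eL)$, taken over odd $L$. Spin reversal gives $\Delta_{-Q}=\Delta_Q$.

\textit{Theorem 1.} Let the chain be in its gapped N\'eel phase and let $|h|<h_c$. Then
\begin{equation}\label{delta}
\Delta(h)\equiv\lim_{L\ \text{odd}}[E_L(h)-eL]=\min_{Q\in\mathbb Z}(\Delta_Q-hQ)
\end{equation}
exists and is positive. As $J_\perp\to0$,
\begin{equation}\label{main}
T_{\text N}(h)=\frac{\Delta(h)}{\mathcal L+O(\ln\mathcal L)},\qquad\mathcal L=\ln\frac J{|J_\perp|}.
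\end{equation}
More precisely, let $\xi$ be the correlation length of one chain, defined in Eq.~(\ref{xi}), and let $\beta$ be large. If $\beta|J_\perp|\xi\le c$, all connected correlations decay exponentially. If $\beta|J_\perp|\xi\ge C$ and $\beta^4|J_\perp|\le1$, the system is ordered along $z$ and its transverse correlations decay exponentially.

\textit{Theorem 2.} Let $\delta=J_{xy}^2/[J(J+D)]$. There are absolute constants $\delta_0$ and $C$ such that, for $\delta\le\delta_0$, the chain is in its gapped N\'eel phase and
\begin{gather}
h_c\ge2J(1-C\sqrt\delta),\label{hc}\\
|\Delta_1-2J|\le C\delta J,\label{d1}\\
\Delta_0\ge(2J+D)(1-C\sqrt\delta),\label{d0low}\\
\Delta_0\le2J+D-2J_{xy}+C\delta J.\label{d0up}
\end{gather}
For $|h|<2J(1-C\sqrt\delta)$, Eq.~(\ref{main}) holds with
\begin{equation}\label{two}
\Delta(h)=\min(\Delta_0,\ \Delta_1-|h|).
\end{equation}

Sections~\ref{spectrum}--\ref{af} prove Theorem 1, and Sec.~\ref{strong} proves Theorem 2.

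\subsection{Transfer spectrum of a single chain}\label{spectrum}

First let $z$ be imaginary, so that the eigenvalues $\mu_i$ of $K_z$ are real. Only states with $M\ne0$ feel the field. Condition (N1) therefore gives $\sum_i\mu_i^L=1+(-1)^L+O(e^{-c\beta})$, uniformly in $z$. Let $n_0$ be the smallest even integer above $b\beta$, and put $x_i=\mu_i^{n_0}$. The lengths $n_0$, $2n_0$ and $3n_0$ give
\begin{equation}
\sum_ix_i(1-x_i)^2=O(e^{-c\beta}).
\end{equation}
Every $x_i$ is thus exponentially close to 0 or 1. Those near 0 have an exponentially small sum, so exactly two are near 1. The length $n_0+1$ shows that these two eigenvalues have opposite signs. Thus $K_z$ has two eigenvalues $\pm1+O(e^{-c\beta})$, and the others satisfy
\begin{equation}\label{fast}
{\sum_i}'|\mu_i|^{n_0}=O(e^{-c\beta}),\qquad|\mu_i|\le e^{-c}.
\end{equation}

Next fix $h_1$ with $|h|<h_1<h_c$, and put $\nu=1-h_1/h_c$. For real $|x|\le h_1$, the Hamiltonian of an open chain can be written as
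\[
H(x)=\nu H(0)+(1-\nu)H\big(x/(1-\nu)\big).
\]
The last Hamiltonian has a field of at most $h_c$, so it is bounded below by $en-C$. This is seen by tiling a long ring with copies of its ground state. Also, $e^{\nu\beta en}Z^{\text o}_n(\nu\beta,0)$ is the element $K_0^n(\emptyset,\emptyset)$ at inverse temperature $\nu\beta$, which is at most $(1+e^{-c\beta})^n$. Equation~(\ref{stretch}) now gives
\begin{equation}\label{power}
\|K_z^n\|\le e^{C\beta}(1+e^{-c\beta})^n,\qquad|\operatorname{Re}z|\le h_1.
\end{equation}

To interpolate between these two estimates, consider
\begin{equation}
F(z)=p(K_z),\qquad p(\zeta)=\big[\zeta^{\lceil\beta\rceil}(1-\zeta^2)\big]^k,
\end{equation}
with a fixed integer $k$. On the imaginary axis, $\|F\|_{\text{op}}\le e^{-ck\beta}$. In the whole strip, Eq.~(\ref{power}) gives $\|F\|_{\text{op}}\le e^{C\beta}$ for large $\beta$, with $C$ independent of $k$. Since $F$ is analytic, the three-lines theorem yields
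\[
\ln\|F(z)\|_{\text{op}}\le-ck\beta(1-|\operatorname{Re}z|/h_1)+C\beta.
\]
For $k$ large enough, $\|F\|_{\text{op}}\le e^{-c_1k\beta}$ in $|\operatorname{Re}z|\le|h|$, with $c_1>0$.

Outside the three discs $|\zeta|<e^{-c_1/2}$ and $|\zeta\mp1|<e^{-c_1\beta/3}$ we have $|p(\zeta)|\ge2e^{-c_1k\beta}$. There the resolvent exists and equals
\[
(\zeta-K_z)^{-1}=q(\zeta,K_z)\,[p(\zeta)-F]^{-1},
\]
where $q(\zeta,x)=[p(\zeta)-p(x)]/(\zeta-x)$ is a polynomial of degree $O(\beta)$. By Eq.~(\ref{power}), the resolvent is bounded by $e^{C\beta}$ on the three circles. The spectral projections $\Pi_\pm$ of the two small discs are continuous in $z$, so they have rank one.

At $z=h$, complex conjugation followed by a spin rotation through $\pi$ about $x$ is an antiunitary symmetry of $K_h$. The two eigenvalues are therefore real. We call them $\lambda$ and $-\lambda\theta$, where $\lambda$ and $\theta$ are $1+O(e^{-c\beta})$. With $\hat K=K_h/\lambda$, integration around the circles gives
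\begin{equation}\label{decomp}
\begin{gathered}
\hat K^n=\Pi_++(-\theta)^n\Pi_-+R_n,\\
\|\Pi_\pm\|\le e^{C\beta},\qquad\|R_n\|\le e^{C\beta-cn}.
\end{gathered}
\end{equation}
One factor of $\hat K$ has been used to pass from the operator norm to the Hilbert--Schmidt norm.

Translations of imaginary time commute with $K_h$ and with the antiunitary symmetry. On each of the two eigenvectors they act by a real number of modulus one. This number is 1, because every translation is the square of another.

\subsection{$\xi(T,h)$ of a single chain}\label{corr}

Taking the trace of Eq.~(\ref{decomp}), we find
\begin{equation}\label{ZL}
e^{\beta eL}Z_L=\lambda^L\big[1+(-\theta)^L+O(e^{C\beta-cL})\big].
\end{equation}
Adding a site changes $\ln Z_L$ by at most $C\beta$. Comparing an odd $L\simeq\beta^2$ with $L+1$ therefore gives $1-\theta^L\ge e^{-C\beta}$. We can thus define the correlation length by
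\begin{equation}\label{xi}
\theta=e^{-1/\xi},\qquad e^{c\beta}\le\xi\le e^{C\beta}.
\end{equation}
From now on a stretch of $n$ sites is divided by $\lambda^n$. Since $e^{\beta en}Z_n^{\text o}=K_h^n(\emptyset,\emptyset)$, Eqs.~(\ref{stretch}) and (\ref{decomp}) give $\|O\|\le e^{C\beta}$ for every length $n$.

Let $L$ be odd with $\beta^2\le L\le2\beta^2$, and put $d_L=E_L(h)-eL$. Equation~(\ref{ZL}) gives $e^{\beta eL}Z_L=[1+o(1)]L/\xi$. It also shows that $e^{\beta'eL}Z_L(\beta')$ is bounded when $\beta'$ is a large multiple of $\ln L$. Hence
\begin{equation}\label{sandwich}
e^{-\beta d_L}\le e^{\beta eL}Z_L\le Ce^{-(\beta-\beta')d_L}.
\end{equation}
The same inequalities hold for $Z_{L,Q}$ with $E_{L,Q}-eL$ in place of $d_L$.

It follows that $d_L$ is bounded and that $|\beta d_L-\ln\xi|\le C\ln\beta$. Choosing $\beta=\sqrt L$, we obtain $|d_L-d_{L'}|\le CL^{-1/2}\ln L$ for odd $L\le L'\le2L$. Summation over successive doublings shows that $d_L$ converges to a limit $\Delta(h)$ at this rate. Therefore
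\begin{equation}\label{xidelta}
\ln\xi=\beta\Delta(h)+O(\ln\beta),
\end{equation}
and $\Delta(h)>0$ by Eq.~(\ref{xi}).

Positivity at the fields $\pm h_1$ gives $E_{L,Q}-eL-hQ\ge(h_1-|h|)|Q|$ for large odd $L$. Only finitely many $Q$ can therefore compete for the ground state, which proves Eq.~(\ref{delta}). Letting $h_1\to h_c$, we also find
\begin{equation}\label{charge}
\Delta_Q\ge h_c|Q|.
\end{equation}

\subsection{Spin operators in the two slow modes}\label{slow}

Write $\Pi_i=|R_i\rangle\langle L_i|$, and call the $2\times2$ matrix $O_{ij}=\langle L_i|O|R_j\rangle$ the slow matrix of $O$. That of $\hat K$ is $\operatorname{diag}(1,-\theta)$. Let $\hat S^\alpha$ be the one-site stretch with $S^\alpha$ inserted. Its slow matrix does not depend on the time of the insertion. We show that $|R_-\rangle$ can be normalized so that the slow matrices satisfy
\begin{equation}\label{matrices}
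\hat S^z=mG\hat K+o(1),\quad\hat S^{x,y}=o(1),\quad|O_{ij}|\le C.
\end{equation}
Here $G$ is the matrix that exchanges the two modes, $m\ge m_0-o(1)$, and $O$ is any stretch.

Let $\ell$ be the smallest odd integer above $\beta^2$, and take $L=2\ell$. The quantity $e^{\beta eL}Z_L$ is $2+o(1)$ at the field $h$ and at zero field. So is $e^{\beta eL}Z_{L,0}$, which is the average of $\Tr K_z^L$ over imaginary $z$. The sector $M=0$ thus has probability $1-o(1)$ at both fields. Equal-time expectations at the two fields agree up to $o(1)$, and in particular $\langle S^z_0\rangle=o(1)$.

Now $\Tr(\hat S^z\hat K^{L-1})=\hat S^z_{++}+(-\theta)^{L-1}\hat S^z_{--}+o(1)$. We have just seen that this is $o(1)$ for $L=2\ell$. It is also $o(1)$ for $L=2\ell+1$, by Eqs.~(\ref{holder}) and (\ref{ZL}). Both diagonal elements are therefore $o(1)$. For $L=2\ell$ it follows that
\begin{equation}\label{twopoint}
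(-1)^{L/2}\langle S^z_0S^z_{L/2}\rangle=-\hat S^z_{+-}\hat S^z_{-+}+o(1).
\end{equation}

At $h=0$, Eq.~(\ref{twopoint}) holds also for $L=2n_0+2$. In that case $i\hat S^z$ is real and symmetric, and Eq.~(\ref{holder}) applied to its high even powers gives $\|\hat S^z\|_{\text{op}}\le1$. The remaining modes are then negligible by Eq.~(\ref{fast}). Condition (N2) thus carries over, up to $o(1)$, to $L=2\ell$ and then to the field $h$. We let $m^2$ be the left side of Eq.~(\ref{twopoint}) for $L=2\ell$ and normalize $|R_-\rangle$ by $\hat S^z_{-+}=m$. This gives the first relation in Eq.~(\ref{matrices}). It also gives $\||R_i\rangle\langle L_j|\|\le e^{C\beta}$, since the off-diagonal dyads are bounded multiples of $\Pi_i\hat S^z\Pi_j$.

By Eq.~(\ref{decomp}), each $\Pi_i$ is a combination of $\hat K^\ell$ and $\hat K^{\ell+1}$ with bounded coefficients, up to an error $e^{-c\beta^2}$. Hence
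\[
O_{ii}=\Tr O\Pi_i,\qquad O_{ij}\hat S^z_{ji}=\Tr O\Pi_j\hat S^z\Pi_i
\]
are bounded combinations of traces over rings, up to $o(1)$. Each such trace is at most 3, by Eqs.~(\ref{holder}) and (\ref{ZL}). For $O=\hat S^x$ or $\hat S^y$, the traces vanish by rotation symmetry about $z$. This completes the proof of Eq.~(\ref{matrices}).

\subsection{Paramagnetic phase of the coupled chains}\label{para}

We cut all chains at the same positions into \textit{blocks}. Two blocks side by side in neighboring chains form a \textit{link} $l$. Expanding in $J_\perp$ gives a factor $1+f_l$ for each link, where $f_l$ is the sum of all nonempty sets of insertions on it. For blocks of $n$ sites, the absolute coefficients in $f_l$ add up to at most $e^{3\beta|J_\perp|n}-1$. In each term of the expansion the chains are independent.

Choose block lengths between $A\xi$ and $2A\xi$. In each block without insertions, substitute the three terms of Eq.~(\ref{decomp}). Mark every block except those replaced by $\Pi_+$. Because $\Pi_+$ has rank one, the weight factorizes over sets of marked blocks that are connected along the chains or through factors $f_l$. These sets are the polymers.

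A $\Pi_-$ block contributes at most $e^{-A}$. A stretch between two projections contributes at most $C$, by Eq.~(\ref{matrices}). A stretch that fills a whole ring contributes at most 3. Any other piece contains remainders $R_n$, and we bound it by a product of norms. Each remainder is smaller than $e^{-c\beta^2}$, which absorbs the factors $e^{C\beta}$ from its neighbors.

A polymer therefore has a factor $Ce^{-A}$ for each $\Pi_-$, a factor $e^{-c\beta^2}$ for each remainder, and a factor $C(e^{6A\beta|J_\perp|\xi}-1)$ for each link. We take $A$ large and then $\beta|J_\perp|\xi$ small. Result (i) applies, with observables treated as further insertions, and connected correlations decay exponentially. The one-point function is uniform along the chains, so there is no order.

It remains to exclude order for $\beta$ below a fixed $\beta_0$, when $J_\perp$ is small. By (iii), joining two ends of long open chains multiplies the partition function by a factor that tends to a constant. This constant is the same whether or not the ends belong to the same chain. Hence $Z_{2L}/Z_L^2\to1$, and iteration gives $\Tr K_h^L/\lambda^L\to1$ for some $\lambda>0$.

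The compact operator $K_h$ thus has $\lambda$ as a simple eigenvalue, and all other eigenvalues are smaller in modulus. After time is rescaled to the unit interval, $K_h$ is continuous in $\beta$, so the gap is uniform on $[0,\beta_0]$. The expansion above then applies with blocks of a large fixed length and no $\Pi_-$ term.

\subsection{AF phase of the coupled chains}\label{af}

We now use blocks of the odd length $\ell$. Let $|\sigma\rangle=(|R_+\rangle+\sigma|R_-\rangle)/\sqrt2$, $\sigma=\pm1$, be the eigenvectors of $G$, and let $P_\sigma$ be the corresponding projections. At each joint between two blocks we insert $1=P_++P_-+P_0$, where $P_0=1-\Pi_+-\Pi_-$. The label of the $k$th joint in chain $\mathbf r$ is $(-1)^k\chi_{\mathbf r}\sigma$, or 0 for $P_0$.

A block without insertions between equal nonzero labels has the weight $w_0=(1+\theta^\ell)/2$. Between opposite labels it has the weight $w_0\epsilon$, where $\epsilon=\tanh(\ell/2\xi)$. We set $s_B$ equal to the common label of the two joints of block $B$, and $s_B=0$ if they differ.

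Equation~(\ref{matrices}) gives the slow matrix of a block with one insertion at its $j$th site:
\[
\hat K^j\hat S^z\hat K^{\ell-1-j}=(-1)^jmG\hat K^\ell+o(1).
\]
Transverse insertions give $o(1)$. Consider a link $l=(B,B')$ whose four joints have nonzero labels. Summing over the position and time of the insertion, we find that $f_l$ has the value
\begin{equation}\label{first}
w_0^2\,\kappa s_Bs_{B'}+o(\kappa),\qquad\kappa=\beta|J_\perp|\ell m^2.
\end{equation}
The terms of higher order are $O(\kappa^2)$, and $\kappa=o(1)$ because $\beta^4|J_\perp|\le1$. The assumption $\beta|J_\perp|\xi\ge C$ makes $\epsilon/\kappa$ as small as we wish. With Eq.~(\ref{xi}), it also gives $\kappa\ge e^{-C\beta}$.

We separate the Ising coupling exactly by writing
\begin{equation}
1+f_l=(1+\kappa s_Bs_{B'})(1+\tilde f_l).
\end{equation}
The absolute coefficients in $\tilde f_l$ add up to at most $C\kappa$. Expand the product of the factors $1+\tilde f_l$, and call the links that carry $\tilde f_l$, and their blocks, \textit{active}. A block is \textit{defective} if it is active or has $s_B=0$. Defective blocks connected by active links or by joints with label 0 form a \textit{cluster} $\mathcal C$. After a factor $w_0$ is removed from every block, each term is the product of the Ising factors and of cluster weights $w(\mathcal C)$.

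There are three kinds of clusters. A single inactive block is a kink, with weight $\epsilon$. Two blocks on one active link have weight $o(\kappa)$, because the first-order term in Eq.~(\ref{first}) cancels. Every other cluster has at least two active links, or an inactive block next to a joint with label 0. Such a block reduces to $R_\ell$.

In a run of active blocks, we write $P_0=1-P_+-P_-$ at the internal joints and apply Eq.~(\ref{matrices}) to the resulting stretches. This gives at most a constant per block. Factors $e^{C\beta}$ arise only from pieces that contain an $R_\ell$, which absorbs them. A cluster with $n_1$ active links and $n_2$ remainders thus has weight at most $(C\kappa)^{n_1}e^{-c\beta^2n_2}$. For any fixed $A$, summing over shapes and labels gives
\begin{equation}\label{clusters}
\sum_{\mathcal C\ni B}|w(\mathcal C)|e^{A|\mathcal C|}\le2e^A\epsilon+o(\kappa).
\end{equation}

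Next we group $n$ consecutive blocks of a chain into a \textit{cell}, with $n$ odd and $A\le n\kappa\le2A$. A cell is \textit{good} if it has no defective block. It then has a single label, which it shares with any good neighbor along the chain. A cell is \textit{correct} if all 27 cells of its neighborhood are good and have the same label. The connected components $Y$ of the incorrect cells are the contours.

We divide each Ising factor by $1+\kappa$. Both uniform states then have weight 1, all Ising factors are at most 1, and the weight factorizes over contours. Two adjacent good cells with opposite labels give
\[
[(1-\kappa)/(1+\kappa)]^n\le e^{-2A}.
\]
By Eq.~(\ref{clusters}), the sum over all clusters that spoil a given set of $n_b$ cells is at most
\[
e^{-An_b}\exp\{n_bn[2e^A\epsilon+o(\kappa)]\}\le e^{-(A-1)n_b},
\]
provided that $\epsilon/\kappa\le e^{-A}/(8A)$. Every cell of $Y$ has a spoiled cell or an opposite pair in its neighborhood. Summing over the three states of each cell, we obtain
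\begin{equation}
|\rho(Y)|\le3^{|Y|}e^{-(A-1)|Y|/27}.
\end{equation}

Translation by one cell along the chains exchanges the two labels, because $n\ell$ is odd. It is a symmetry even in the field. For large $A$, result (ii) therefore gives two clustering phases.

An observable is one more insertion and obeys the same bounds. A staggered spin inserted in a good cell with label $s$ gives $sm+o(1)$. The contour corrections are smaller than $m_0/2$ for large $A$, so the system is ordered. The periodic state is invariant under rotations about $z$, and a connected group cannot exchange its two components. Hence $\langle S^{x,y}\rangle=0$ in each phase, and the transverse correlations decay exponentially.

By Eq.~(\ref{xidelta}), there is no order for $\beta\Delta(h)\le\mathcal L-C\ln\mathcal L$, and there is order at $\beta\Delta(h)=\mathcal L+C\ln\mathcal L$. This proves Eq.~(\ref{main}) and completes Theorem 1.

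\subsection{Kink energies for strong anisotropy}\label{strong}

We use world lines in the $S^z$ basis and a contour estimate of the kind employed in Refs.~\onlinecite{kt,dff,bku}. The estimate has to allow $J_{xy}=J$. Each transverse exchange event, or jump, has weight $-J_{xy}dt$. Measured from the classical N\'eel energy, the diagonal energy is $V-hM$, with
\[
V=\sum_j\big[J(1+S^z_jS^z_{j+1})+D(1-(S^z_j)^2)\big].
\]
Call a bond excited if $S^z_jS^z_{j+1}\ne-1$. Let $N_1$ count the excited bonds and $N_0$ the sites with $S^z=0$. Then $N_1\ge N_0$, and inspection of each bond gives
\begin{equation}\label{V}
V\ge\tfrac12JN_1+(D+\tfrac12J)N_0,\qquad V\ge2J|M|.
\end{equation}

Consider histories weighted with any potential that is at least $\eta N_1+D'N_0$. Fix a large absolute constant $a$, and divide time into slabs of length $\tau\in[a/\eta,2a/\eta]$. A bond in one slab is a \textit{plaquette}. Suppose that
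\begin{equation}\label{small}
J_{xy}^2\le\delta_*\eta D',\qquad\delta_*=e^{-6a}/(4a).
\end{equation}
We claim that the histories whose excited bonds meet exactly a nonempty set $X$ of plaquettes have total absolute weight at most $e^{-(a-4)|X|}$.

A plaquette of $X$ is either excited throughout its slab or has a jump on its own or an adjacent bond. A history with $k$ jumps therefore has $|X|\le\tau^{-1}\int N_1dt+3k$. We may thus extract a factor $e^{-a|X|}$ if we drop $\eta N_1$ from the potential and raise the jump weight to $y=e^{3a}J_{xy}$.

Let $W_j$ be the jump matrix of bond $j$, whose entries are 0 or 1, and let $\pi_j$ project on $S^z_j=0$. Diagonalizing in each sector of two spins gives
\[
yW_j-\tfrac12D'(\pi_j+\pi_{j+1})\le2y^2/D'.
\]
Jumps occur only in $X$. The product of the matrix elements for all slabs is therefore at most $\exp(2y^2\tau|X|/D')\le e^{|X|}$. The configurations at the slab boundaries are fixed by the spins at the ends of the bonds in $X$, which leaves at most $9^{|X|}$ choices. This proves the claim.

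Split the excited region of space-time into connected components. We call the contractible ones \textit{bubbles}, and the union of the others the \textit{network}. Bubbles can be added or removed, with the enclosed spins reversed as needed, as long as they touch neither each other nor the network. Lifted to the plane, a bubble starts and ends in a N\'eel state. It therefore has zero magnetization and an even number of jumps on each bond. Its weight is positive and depends neither on $h$ nor on the N\'eel state around it.

Put $\gamma=2(\delta/\delta_*)^{1/2}$ and let $|h|\le2J(1-\gamma)$. By Eq.~(\ref{V}), $V-hM\ge\gamma V$, so Eq.~(\ref{small}) holds with $\eta=\gamma J/2$ and $D'=\gamma(D+J/2)$. Let $\beta\le L\le2\beta^2$. The cluster expansion (i) for the bubbles differs from that on the plane only through clusters of size at least $c\beta$. With the classical energy restored, their partition function is
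\[
Z^{\text b}=e^{-\beta e'L}[1+O(e^{-c\beta})],
\]
with $e'$ independent of $h$. Each component of a network meets at least $c\beta$ plaquettes, so the nonempty networks have total absolute weight $O(e^{-c\beta})$. The bubbles compatible with a given network contribute at most $Z^{\text b}$.

Histories without a network contribute $2Z^{\text b}$ on even rings and nothing on odd rings, and they have $M=0$. Taking $L\simeq\beta$ shows that $e(h)=e'$ in the whole field range. This proves (N1) and Eq.~(\ref{hc}). On even rings all weights are positive. For large $a$, a given point lies on or inside a bubble with probability below $1/10$. This proves (N2) with $m_0^2=1/2$.

For the kink energies we take $h=0$ and an odd $L\simeq\beta^2$. Suppose that
\[
V\ge E_*+\eta N_1+D'N_0
\]
throughout the sector $Q$, with $\eta$ and $D'$ obeying Eq.~(\ref{small}). The networks in that sector then have total absolute weight at most $e^{-\beta E_*}$. Thus $Z_{L,Q}\le e^{-\beta E_*}Z^{\text b}$, and $\Delta_Q\ge E_*$.

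For $Q=0$ the number $N_0$ is odd, so $V\ge2J+D$. Writing $V=(1-\gamma)V+\gamma V$, we can take $E_*=(1-\gamma)(2J+D)$. This is Eq.~(\ref{d0low}).

For $Q=1$ the number $N_0$ is even. Either there is a single parallel bond, with $V=2J$, $N_1=1$ and $N_0=0$, or else $V\ge3J$ and $V-2J\ge V/3$. By Eq.~(\ref{V}), we can take $D'=(J+D)/6$, $\eta=6\delta J/\delta_*$ and $E_*=2J-\eta$. This is the lower bound in Eq.~(\ref{d1}).

For the upper bounds we use slabs of length $\tau\simeq2a/J$. Every bubble has at least two jumps, and the contour estimate stays valid when $J_{xy}^2$ is multiplied by $\delta_*/(4\delta)$. The bubbles meeting a given plaquette thus have total weight at most $C\delta$. The bubbles compatible with a network that meets $|X|$ plaquettes therefore contribute at least $Z^{\text b}e^{-C\delta|X|}$. Negative weights require a jump on every bond. They contribute $O(e^{-cL})Z^{\text b}$ in total, which is negligible.

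Keeping only a static parallel bond gives
\[
Z_{L,1}\ge\tfrac12Z^{\text b}e^{-2\beta J-C\delta\beta J}.
\]
A single site with $S^z=0$ that makes a closed walk of $k$ steps meets at most $C(\beta J+k)$ plaquettes. Summing over these walks gives
\[
Z_{L,0}\ge\tfrac12Z^{\text b}e^{-\beta(2J+D+C\delta J)}I_0(2\beta J_{xy}e^{-C\delta}),
\]
where the Bessel function obeys $\ln I_0(x)=x+O(\ln x)$. The sector form of Eq.~(\ref{sandwich}) converts these two inequalities into Eq.~(\ref{d0up}) and the upper bound in Eq.~(\ref{d1}).

Finally, Eq.~(\ref{charge}) gives $\Delta_Q-hQ\ge2(h_c-|h|)$ for $|Q|\ge2$. This is at least $\Delta_1-|h|$ when $|h|\le2h_c-\Delta_1$. With Eqs.~(\ref{hc}) and (\ref{d1}), this proves Eq.~(\ref{two}) and completes Theorem 2.

\section{Discussion}\label{discussion}

\subsection{Phase transition in a field}

At leading order, $T_{\text N}(h)$ is concave and piecewise linear. Its slopes are $-Q/\mathcal L$, with integer $Q$. It is flat precisely where the lightest kink has $Q=0$. Equation~(\ref{charge}) gives a sufficient condition that involves only two properties of a single chain. If $\Delta(0)<h_c$, then
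\begin{equation}\label{flat}
\lim_{J_\perp\to0}\frac{T_{\text N}(h)}{T_{\text N}(0)}=1\quad\text{for }|h|\le h_c-\Delta(0).
\end{equation}

Theorem 2 provides both behaviors with no unproved input. For isotropic exchange and $D\ge D_0J$, with $D_0$ an absolute constant, the magnetic kink is the lighter one. Then
\begin{equation}\label{linear}
\lim_{J_\perp\to0}\frac{T_{\text N}(h)}{T_{\text N}(0)}=1-\frac{|h|}{\Delta_1},\quad\Delta_1=2J+O\Big(\frac{J^2}D\Big),
\end{equation}
up to fields close to $2J$. For $J_{xy}\ll J$, on the other hand, $T_{\text N}$ is flat at least up to
\[
|h|=2J_{xy}-D-CJ_{xy}^2/J,
\]
whenever this is positive. The nonmagnetic kink contains a site with $S^z=0$, and it gains the energy $2J_{xy}$ by moving. Single-ion anisotropy raises its energy and so works against a flat $T_{\text N}$.

For isotropic exchange and moderate $D$ we rely on published numerical work. It places the chain in the N\'eel phase for $D\gtrsim0.31J$.\cite{albuquerque,rahnavard} The transition there is of Ising type, so $\Delta(0)$ should vanish at it, while its position is unchanged by fields up to about $0.65J$.\cite{rahnavard} If these findings are accepted, Eq.~(\ref{flat}) gives a flat $T_{\text N}$ up to nearly that field just inside the N\'eel phase.

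\subsection{Magnetic anisotropy of LiVGe$_2$O$_6$}

Reference~\onlinecite{vonlanthen} uses $J\simeq45$~K. At 44.5~T the field $h$ is 54~K for $g=1.79$, or 34~K if $g$ is taken from the ordered moment of $1.14\,\mu_{\text B}$. Both values are below $2J$. Theorems 1 and 2 thus confirm that a large $D$ keeps the order collinear at such fields.

They do not support the inference that a large $D$ also keeps $T_{\text N}$ constant. For these two values of $h$, Eq.~(\ref{linear}) gives limiting ratios of about 0.4 and 0.6. The NMR data show no decrease, with a temperature uncertainty of about 1~K.

The crystal has $\mathcal L\simeq3.5$, so corrections to the limit matter. A rough estimate, which is not part of our proofs, follows from holding $\beta\xi$ fixed and using the Ising value $\xi^{-1}=2e^{-2\beta J}\cosh\beta h$. It lowers $T_{\text N}$ from 24.5~K to about 15~K or 20~K, still well outside the uncertainty. Within Eq.~(\ref{ham}), the constancy of $T_{\text N}$ points to light nonmagnetic kinks, and hence to a $D$ that is not large compared with $J_{xy}$. We have not shown that any choice of parameters reproduces the data up to 44.5~T, so the orbital terms proposed in Ref.~\onlinecite{vonlanthen} may still be needed.

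Several limits of the proofs should be noted. The constant $D_0$ that they yield is very large, and for $D\sim J$ the gapped N\'eel phase remains a hypothesis. Order is proved down to $T\sim|J_\perp|^{1/4}J^{3/4}$, which is far below $T_{\text N}$ in the limit but is not $T=0$. The field is taken along the easy axis, whereas the high-field measurements of $T_{\text N}$ were made about $20^\circ$ from it. We do not address the anisotropic low-temperature relaxation rate.

\section{Conclusions}

We have determined the N\'eel temperature of weakly coupled easy-axis $S=1$ chains in a longitudinal field, exactly to leading order in the interchain coupling. The result holds throughout the gapped N\'eel phase of the chain and up to its critical field, and it is unconditional for strong anisotropy. It also shows that the chain mean-field criterion, $\beta|J_\perp|\xi\sim1$, is correct up to constant factors for this quantum model. The slope of $T_{\text N}(h)$ measures the magnetization of the lightest kink. In this limit a large single-ion anisotropy accounts for the absence of a spin flop, as seen in LiVGe$_2$O$_6$, but it cannot account for a field-independent $T_{\text N}$.

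\begin{thebibliography}{99}
\bibitem{millet} P. Millet \textit{et al.}, Phys. Rev. Lett. \textbf{83}, 4176 (1999).
\bibitem{gavilano} J. L. Gavilano \textit{et al.}, Phys. Rev. Lett. \textbf{85}, 409 (2000).
\bibitem{lumsden} M. D. Lumsden \textit{et al.}, Phys. Rev. B \textbf{62}, R9244 (2000).
\bibitem{vonlanthen} P. Vonlanthen \textit{et al.}, Phys. Rev. B \textbf{65}, 214413 (2002).
\bibitem{pedrini} B. Pedrini \textit{et al.}, Eur. Phys. J. B \textbf{55}, 219 (2007).
\bibitem{sip} D. J. Scalapino, Y. Imry, and P. Pincus, Phys. Rev. B \textbf{11}, 2042 (1975).
\bibitem{dejongh} L. J. de Jongh and H. J. M. de Groot, Solid State Commun. \textbf{53}, 731 (1985).
\bibitem{fisher} C.-Y. Weng, R. B. Griffiths, and M. E. Fisher, Phys. Rev. \textbf{162}, 475 (1967); M. E. Fisher, \textit{ibid.} \textbf{162}, 480 (1967).
\bibitem{todo} S. Todo, Phys. Rev. B \textbf{74}, 104415 (2006).
\bibitem{kt} T. Kennedy and H. Tasaki, Commun. Math. Phys. \textbf{147}, 431 (1992).
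\bibitem{dff} N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. \textbf{84}, 455 (1996).
\bibitem{bku} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. \textbf{181}, 409 (1996).
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{50}, 1153 (1983).
\bibitem{albuquerque} A. F. Albuquerque, C. J. Hamer, and J. Oitmaa, Phys. Rev. B \textbf{79}, 054412 (2009).
\bibitem{openai} OpenAI, \textit{The periodic spin-one Haldane gap}, preprint (September 24, 2026).
\bibitem{lu} S. Lu, arXiv:2611.11049.
\bibitem{grover} T. Grover, arXiv:2611.07400.
\bibitem{kp} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986); for continuous polymers, D. Ueltschi, Moscow Math. J. \textbf{4}, 511 (2004).
\bibitem{ps} M. Zahradn\'ik, Commun. Math. Phys. \textbf{93}, 559 (1984); C. Borgs and J. Z. Imbrie, \textit{ibid.} \textbf{123}, 305 (1989).
\bibitem{araki} H. Araki, Commun. Math. Phys. \textbf{14}, 120 (1969).
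\bibitem{bcp} A. Bluhm, \'A. Capel, and A. P\'erez-Hern\'andez, Quantum \textbf{6}, 650 (2022).
\bibitem{rahnavard} Y. Rahnavard and W. Brenig, Phys. Rev. B \textbf{91}, 054405 (2015).
\end{thebibliography}

\end{document}
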